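\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title[Integral representations at all energies]{Integral representations of solutions of periodic elliptic equations at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a second order periodic elliptic operator and $h$ the support function of a compact convex subanalytic set $G$. We prove that the solutions of $Pu=0$ bounded by a polynomial times $e^h$ are exactly the integrals of Floquet solutions of bounded order whose exponents have real parts in $G$. P.~Kuchment obtained this below the spectrum, for the set $G$ determined by the positive solutions. We make no assumption on the energy or on the Fermi surface, and we show that subanalyticity cannot be dropped. For self-adjoint operators and $G=\{0\}$, Bloch solutions suffice outside a discrete set of energies. In Kuchment's case, we determine the exact order of the representing distribution from the growth of the solution.
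\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the expansion of solutions of a periodic elliptic equation $Pu=0$ in $\R^n$ into Floquet--Bloch solutions. The model is the Helmholtz equation, whose solutions are superpositions of exponentials over a sphere. S.~Agmon \cite{A2,A3} related the growth of such a solution to the regularity of the functional on the sphere that represents it. Behind these results stands the fundamental principle of Ehrenpreis and Palamodov \cite{E,P1}.

Periodic versions of the fundamental principle are due to Kuchment \cite{K1} and Palamodov \cite{P2}. They expand solutions of exponential growth, but allow a loss in the exponent. A description without such a loss is known for real operators whose generalized principal eigenvalue $\Lambda_0$ is positive. The exponents of the positive Bloch solutions $u_\xi$ then form the boundary $\Xi$ of a convex body $G$ \cite{A1,LP}. Let $h$ be its support function. Kuchment and Pinchover \cite{KP} characterized the solutions $\langle\mu,u_\xi\rangle$ for which $\mu$ is a hyperfunction on $\Xi$. Kuchment \cite[Theorem 13]{K2} then proved that distributions $\mu$ correspond to the solutions satisfying, for some $N$,
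\begin{equation}\label{growth}
|u(x)|\le C(1+|x|)^Ne^{h(x)}.
\end{equation}
He pointed out that nothing of this kind was known above $\Lambda_0$. His theorem also leaves open how the order of $\mu$ depends on $N$. We address both questions.

Our main result, Theorem \ref{main}, removes the hypothesis $\Lambda_0>0$ and allows any compact convex subanalytic set $G$. A solution satisfies \eqref{growth} for some $N$ if and only if it is an integral of Floquet solutions of bounded order whose exponents have real parts in $G$. The order needed grows at most linearly with $N$. The energy may be any complex number, and the Fermi surface may be singular or reducible. For $G=\{0\}$ we obtain all polynomially growing solutions; the case of a finite real Fermi surface is covered by the Liouville theorems of \cite{KP}. The statement fails for general compact convex sets (Proposition \ref{counter}).

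Floquet solutions of positive order cannot be avoided in general. For self-adjoint operators, however, we prove that at all energies outside a discrete set the polynomially growing solutions are given by distributions acting on an analytic family of Bloch solutions with real quasimomenta (Theorem \ref{real}). Band crossings are allowed. This confirms the expectation in \cite{K2} that the real Fermi surface should replace $\Xi$ inside the spectrum. We do not claim uniqueness of the representation in these two theorems.

For $\Lambda_0>0$ the distribution is unique, and Theorem \ref{sharp} gives its exact regularity. In particular, for $N>-(n-1)/2$,
\[
u\text{ satisfies \eqref{growth}}\quad\Longleftrightarrow\quad
\mu\in B^{-2N-n+1}_{\infty,\infty}(\Xi).
\]
The Sobolev case of that theorem is a periodic analog of Agmon's results \cite{A2}.

As in \cite{K1,K2,KP}, we view solutions as functionals annihilating the range of the dual operator. The interpolation theorem for strictly pseudoconvex domains used in \cite{K2} is not available in our generality. We use instead a resolution and a $\db$-complex, in the tradition of Malgrange and Palamodov, together with a structure theorem for distributions on subanalytic sets. Its proof follows the stratification method of the division theorems of H\"ormander, \L ojasiewicz and Malgrange \cite{M}. It uses Hironaka's formal division with parameters, as developed by Bierstone and Milman \cite{BM2}.

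Section \ref{prelim} collects notation and known facts. The main theorem is proved in Section \ref{secmain}. Sections \ref{secreal} and \ref{secsharp} treat the self-adjoint case and the case $\Lambda_0>0$.

\section{Notations and preliminary results}\label{prelim}

Let $n\ge2$ and
\[
P=-\sum_{i,j}a_{ij}(x)\partial_i\partial_j+\sum_ib_i(x)\partial_i+c(x),
\]
with $\Z^n$-periodic coefficients $a_{ij}\in C^2$, $b_i\in C^1$, $c\in C$. The matrix $(a_{ij})$ is real and positive definite. The other coefficients may be complex, so any energy can be absorbed into $c$. We write $P^*$ for the formal transpose with respect to the bilinear form $\int fg$. A \emph{solution} is a function $u\in L^2_{\rm loc}$ with $\int uP^*\phi=0$ for all $\phi\in C_c^\infty$. Elliptic regularity and periodicity give, uniformly in $x$,
\begin{equation}\label{interior}
\|u\|_{C^1(B(x,1))}+\|u\|_{H^2(B(x,1))}\le C\|u\|_{L^1(B(x,2))}.
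\end{equation}
Put $K=[0,1]^n$, $\T^n=\R^n/\Z^n$ and $X=\C^n/2\pi i\Z^n$. Points of $X$ are written $\zeta=\xi+i\theta$, and $\gamma$ always runs over $\Z^n$.

\begin{definition}
A \emph{Floquet solution} of order at most $m$ with \emph{exponent} $\zeta$ (or \emph{quasimomentum} $-i\zeta$) is a solution
\[
v(x)=e^{\zeta\cdot x}\sum_{|\alpha|\le m}x^\alpha p_\alpha(x)
\]
with periodic $p_\alpha$. For $m=0$ it is a \emph{Bloch solution}. The \emph{Fermi surface} $F\subset X$ is the set of exponents of nonzero Bloch solutions.
\end{definition}

Equivalently, $v$ is annihilated by every product of $m+1$ operators $v\mapsto v(\cdot+\gamma)-e^{\zeta\cdot\gamma}v$. Hence the exponent of any nonzero Floquet solution lies in $F$.

For a nonempty compact convex set $G\subset\R^n$ put
\[
h(x)=\max_{\xi\in G}\xi\cdot x,\qquad T=\{\zeta\in X:\re\zeta\in G\}.
\]
Let $\cF_m(G)$ be the set of Floquet solutions of order at most $m$, with exponents $\zeta\in T$, such that $|v(x)|\le(1+|x|)^me^{\re\zeta\cdot x}$. By \eqref{interior} and the description through differences, this set is compact for locally uniform convergence.

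Let $\Theta^j$ consist of the functions $\phi \in H^j_{\rm loc}$ for which $\|\phi\|_{H^j(K+\gamma)}$ decays faster than any exponential. The Floquet transform
\[
\widehat\phi(\zeta)=\sum_\gamma\phi(\cdot+\gamma)e^{\zeta\cdot\gamma},\qquad\phi\in\Theta^0,
\]
is a holomorphic function on $X$ with values in $\cH_0=L^2(K)$. After trivializing the bundle in \cite[Lemma 6]{K2} (see also \cite{K1}), we have the following.

\begin{lemma}\label{floquet}
There are a Hilbert space $\cH_1$, a holomorphic family of Fredholm operators $A(\zeta):\cH_1\to\cH_0$ on $X$, and a linear bijection $\phi\mapsto\widetilde\phi$ of $\Theta^2$ onto the space of holomorphic maps $X\to\cH_1$, such that $\widehat{P^*\phi}=A\widetilde\phi$.
\end{lemma}

Taking a Schur complement, we find near each point of $X$ invertible holomorphic families $E_0,E_1$ such that
\begin{equation}\label{normal}
E_0AE_1=I\oplus M,\qquad M\text{ a finite holomorphic matrix}.
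\end{equation}

When the coefficients are real, $\Lambda_0$ denotes the supremum of those $\lambda$ for which $Pu=\lambda u$ has a positive solution.

\begin{lemma}[{\cite[Lemmas 8, 10, 11 and Theorem 13]{K2}}]\label{positive}
Suppose that the coefficients are real and $\Lambda_0>0$.
\begin{enumerate}
\item The exponents of the positive Bloch solutions $u_\xi=e^{\xi\cdot x}p_\xi(x)$ form a compact analytic hypersurface $\Xi\subset\R^n$ with positive principal curvatures. One can choose $p_\xi>0$ analytic in $\xi$. For the convex hull $G$ of $\Xi$ one has $F\cap T=\Xi$.
\item For this $G$, the solutions satisfying \eqref{growth} for some $N$ are the functions $\langle\mu,u_\xi\rangle$ with $\mu\in\mathcal D'(\Xi)$.
\end{enumerate}
\end{lemma}

For a compact set $Y$ put $\|g\|_{Y,l}=\max_{|\alpha|\le l}\max_Y|\partial^\alpha g|$. A linear functional $\mu$ on smooth vector-valued functions \emph{has order $l$ on $Y$} if $|\langle\mu,g\rangle|\le C\|g\|_{Y,l}$. It then acts on functions defined only near $Y$. For an operator $M$, we write $\mu M$ for the functional $w\mapsto\langle\mu,Mw\rangle$.

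We use the basic properties of bounded subanalytic sets (dimension, finite stratifications, existence of subanalytic sections) as in \cite{BM3,DM}, and the following results. Manifolds need not be connected.

\begin{lemma}\label{suban}
Let $Y\subset\R^d$ be compact and subanalytic.
\begin{enumerate}
\item There is an analytic surjection $a:S\to Y$, where $S$ is a compact real analytic manifold of dimension $\dim Y$.
\item There is an integer $\kappa$ such that, for all $l$, every distribution of order at most $l$ on $\R^d$ supported in $Y$ has order $\kappa l$ on $Y$.
\item If $Y$ is semianalytic and $a$ is any map as in (1), then $\{f\circ a:f\in C^\infty(\R^d)\}$ is closed in $C^\infty(S)$.
\end{enumerate}
\end{lemma}

Part (1) is Hironaka's uniformization theorem \cite[Theorem 0.1]{BM3}. Part (2) combines the Whitney regularity of subanalytic sets \cite[\S6]{BM3} with \cite[\S2.3]{H}. Part (3) is a case of the composite function theorem \cite{BM1}.

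\section{Representation of solutions at an arbitrary energy}\label{secmain}

We can now state the main result.

\begin{theorem}\label{main}
Let $G\subset\R^n$ be a nonempty compact convex subanalytic set. There is an integer $\kappa=\kappa(P,G)$ with the following property. If a solution $u$ satisfies \eqref{growth} with an integer $N\ge0$, then
\begin{equation}\label{rep}
u(x)=\int_{\cF_m(G)}v(x)\,d\sigma(v),\qquad m=\kappa(N+1),
\end{equation}
for some finite complex Borel measure $\sigma$. Conversely, for any $m$, every such integral is a solution satisfying \eqref{growth} with $N=m$.
\end{theorem}

\begin{proof}
The converse is immediate from the definition of $\cF_m(G)$. The direct statement is proved in three steps. We first describe the distributions annihilated by an analytic matrix (Lemma \ref{local}). We then solve a $\db$-equation on the closed tube $T$ (Lemma \ref{dbar}). Finally, we use both lemmas to turn $u$ into a distribution on $T$ annihilated by $A$.

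For $l\ge1$, the symbol $O(l)$ denotes an integer bounded by a constant multiple of $l$, where the constant depends only on the fixed sets and operators. The constants $C$ may depend on everything except the test function.

We begin with Hironaka's formal division (see \cite{BM2}), keeping track of denominators.

\begin{lemma}\label{formal}
Let $\cR$ be an integral domain with fraction field $\mathbb K$, and let $M$ be an $r\times s$ matrix over $\cR[[z]]$, $z=(z_1,\dots,z_d)$. There are a nonzero $\Delta\in\cR$ and a linear map $W:\mathbb K[[z]]^r\to\mathbb K[[z]]^s$ with $MWM=M$ and the following property. For each $l\ge1$ there is $L=O(l)$, $L\ge l$, such that the coefficients of $Wg$ of degree at most $l$ are fixed linear combinations, with factors in $\Delta^{-L}\cR$, of the coefficients of $g$ of degree at most $L$.
\end{lemma}

\begin{proof}
Order the monomials $z^\alpha e_i$ lexicographically by the tuples $(|\alpha|,\alpha_1,\dots,\alpha_d,i)$. By Dickson's lemma, the least monomials of the nonzero elements of $\Ran M$ are the multiples of finitely many monomials $m_j$. Truncating and clearing denominators, we find $w_j\in\cR[z]^s$ and a common $\Delta\ne0$ such that
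\[
Mw_j=\Delta m_j+\text{greater monomials}.
\]
Let the integer $b$ exceed all entries of the tuples of the $m_j$. Give $z^\alpha e_i$ the weight $b^{d+1}|\alpha|+b^d\alpha_1+\dots+b\alpha_d+i$. Then all other monomials of $Mw_j$ have greater weight than $m_j$.

Let $\Pi$ be the projection that keeps the monomials divisible by some $m_j$. Write each such monomial as $z^\beta m_j$ with the least possible $j$, and put $V(z^\beta m_j)=\Delta^{-1}z^\beta w_j$. Let $V$ vanish on the other monomials, and extend it termwise to series. The map $R=\Pi-MV$ strictly raises weights, and its matrix has entries in $\Delta^{-1}\cR$. For $W=V\sum_{k\ge0}R^k$ we have
\[
I-MW=(I-\Pi)(I-R)^{-1}.
\]
If $g\in\Ran M$, then $g-MWg$ lies in $\Ran M$ and contains no multiple of any $m_j$, so it is zero. The coefficients of $Wg$ of degree at most $l$ involve only monomials of weight $O(l)$, and hence only the powers $R^k$ with $k=O(l)$.
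\end{proof}

For a matrix $M$ of complex-valued real analytic functions near $Y$, let $\cN_m(M,Y)$ be the set of functionals
\[
\langle v,g\rangle=\sum_{|\alpha|\le m}v_\alpha\cdot\partial^\alpha g(a),\qquad a\in Y,\quad\sum|v_\alpha|\le1,
\]
such that $vM=0$. We regard it as a compact set of parameters $(a,(v_\alpha))$. The second part of the next lemma is a form of Malgrange's division theorem \cite{M}.

\begin{lemma}\label{local}
Let $Y\subset\R^d$ be compact and subanalytic, and let $M,Q$ be analytic matrices near $Y$.
\begin{enumerate}
\item If $\mu$ has order $l$ on $Y$ and $\mu M=0$, then $\mu=\int v\,d\sigma(v)$ for a finite measure $\sigma$ on $\cN_{O(l)}(M,Y)$.
\item Suppose that $\ker M=\Ran Q$ in formal power series at each point of $Y$. If $\nu$ has order $l$ on $Y$ and $\nu Q=0$, then $\nu=\mu M$ for some $\mu$ of order $O(l)$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
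We use induction on $e=\dim Y$, starting with the empty set. Take $a:S\to Y$ from Lemma \ref{suban}(1), and let $g_y$ denote the Taylor series of $g$ at $a(y)$. On each component of $S$, apply Lemma \ref{formal} to $M_y$, with $\cR$ the ring of analytic functions of $y$. We obtain an analytic function $\Delta$ on $S$ with nowhere dense zero set and, for $\Delta(y)\ne0$, maps $W_y$ with $M_yW_yM_y=M_y$.

In a fixed finite atlas of relatively compact charts, put $J=\det(da^{\top}da)$. The image of $\{\Delta J=0\}$ has dimension less than $e$. Enlarge it to a compact subanalytic set $Y'\subset Y$ of dimension less than $e$, such that $Y^\circ=Y\setminus Y'$ is an analytic submanifold of dimension $e$. Over $Y^\circ$ the map $a$ is a finite covering. None of these choices depends on $l$. If $f\in C^\infty(S)$ vanishes near $a^{-1}(Y')$, then Taylor's formula and the \L ojasiewicz inequality for $\Delta J$ give
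\begin{equation}\label{flat}
|f|\le C|\Delta J|^j\,\|f\|_{C^{O(j)}(S)},\qquad j\ge1.
\end{equation}

(1) Put $|g|_m=\max\{|\langle v,g\rangle|:v\in\cN_m(M,Y)\}$. Take $L=O(l)$ from Lemma \ref{formal}. For $|\beta|\le l$, let $f_\beta(y)$ be the coefficient of $z^\beta$ in
\[
\Delta(y)^L(g_y-M_yW_yg_y).
\]
Each component of $f_\beta$ is a linear combination of derivatives of $g$ at $a(y)$ of order at most $L$, with coefficients analytic on all of $S$. It vanishes identically if $g=Mw$. Its derivatives in $y$ of order at most $j$ have the same two properties, with $L+j$ in place of $L$. Therefore
\begin{equation}\label{tangent}
\|f_\beta\|_{C^j(S)}\le C|g|_{L+j}.
\end{equation}

Now let $g$ vanish near $Y'$. For $x$ in a tubular neighborhood of $Y^\circ$, let $y(x)$ run over the preimages of the point of $Y$ nearest to $x$. Let $g'(x)$ be the average over these preimages of
\[
\sum_{|\beta|\le l}\Delta(y)^{-L}f_\beta(y)(x-a(y))^\beta.
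\]
Let $w(x)$ be the average of the series $W_yg_y$, truncated at degree $l$ and evaluated at $x-a(y)$. Both functions vanish near $Y'$, so they extend smoothly to a neighborhood of $Y$. By Taylor's formula, $|g-Mw-g'|$ is locally bounded by $C\operatorname{dist}(x,Y)^{l+1}$. Thus $\|g-Mw-g'\|_{Y,l}=0$, and $\langle\mu,g\rangle=\langle\mu,g'\rangle$.

Each branch $y(x)$ solves $da(y)^\top(a(y)-x)=0$. At $x=a(y)$ the Jacobian of this equation in $y$ is $J(y)$. Implicit differentiation gives $|\partial^\alpha y|\le CJ^{-2|\alpha|}$ on $Y^\circ$. Together with \eqref{flat} and \eqref{tangent}, this yields
\[
|\langle\mu,g\rangle|\le C\|g'\|_{Y,l}
\le C\max_{|\alpha|,|\beta|\le l}\ \sup_{a^{-1}(Y^\circ)}
\frac{|\partial^\alpha f_\beta|}{|\Delta J|^{L+2l}}\le C|g|_m
\]
with $m=O(l)$. By the theorems of Hahn--Banach and Riesz, some integral $\mu_1$ over $\cN_m(M,Y)$ agrees with $\mu$ on all $g$ vanishing near $Y'$. The difference $\mu-\mu_1$ is supported in $Y'$ and satisfies $(\mu-\mu_1)M=0$. By Lemma \ref{suban}(2) it has order $O(l)$ on $Y'$, and the induction hypothesis applies.

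(2) By part (1), $\nu$ is an integral over $\cN_m(Q,Y)$ with $m=O(l)$. Let $w$ vanish near $Y'$, and put $g=Mw$. If $v\in\cN_m(Q,Y)$ is supported at $a(y)\in Y^\circ$, then $w_y-W_yg_y\in\ker M_y=\Ran Q_y$. Hence, with $L=O(m)$,
\[
|\langle v,w\rangle|=|\langle v,W_yg_y\rangle|
\le C|\Delta(y)|^{-L}\max_{|\alpha|\le L}|\partial^\alpha g(a(y))|
\le C\|g\|_{Y,O(l)}.
\]
The last step is \eqref{flat} for $(\partial^\alpha g)\circ a$. Thus $|\langle\nu,w\rangle|\le C\|Mw\|_{Y,O(l)}$. The Hahn--Banach theorem gives $\mu_1$ of order $O(l)$ on $Y$ such that $\nu-\mu_1M$ is supported in $Y'$. Since $(\nu-\mu_1M)Q=0$, we conclude by Lemma \ref{suban}(2) and induction.
\end{proof}

The second step is where convexity enters. Choose $\xi_\gamma\in G$ with $\gamma\cdot\xi_\gamma=h(\gamma)$. We expand smooth forms on $X$ as $\omega=\sum\omega_\gamma(\xi)e^{i\gamma\cdot\theta}$, and use the normalization $\db=\sum d\bar\zeta_j\wedge(\partial_{\xi_j}+i\partial_{\theta_j})$. Let $\nu$ be a functional on $(0,q)$-forms with values in a Hilbert space. For $q\ge1$, call $\nu$ \emph{closed} if $\nu\db=0$. For $q=0$, call it closed if it annihilates the holomorphic functions on $X$.

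\begin{lemma}\label{dbar}
If $\nu$ is closed and has order $l$ on $T$, then $\nu=\beta\db$ for some $\beta$ of order $O(l)$ on $T$.
\end{lemma}

\begin{proof}
Identify $d\bar\zeta_j$ with $d\xi_j$. On the $\gamma$-th Fourier coefficient, $\db$ acts as $e^{\gamma\cdot\xi}d\,e^{-\gamma\cdot\xi}$. Conjugating the Poincar\'e homotopy centered at $\xi_\gamma$, we define for forms of degree $k\ge1$
\[
I_\gamma\omega=e^{i\gamma\cdot\theta}\int_0^1t^{k-1}e^{(1-t)\gamma\cdot(\xi-\xi_\gamma)}\,
\iota_{\xi-\xi_\gamma}\omega_\gamma\bigl(\xi_\gamma+t(\xi-\xi_\gamma)\bigr)\,dt.
\]
Then $(\db I_\gamma+I_\gamma\db)\omega=\omega_\gamma e^{i\gamma\cdot\theta}$ in positive degrees, while for functions
\[
I_\gamma\db g=g_\gamma e^{i\gamma\cdot\theta}-g_\gamma(\xi_\gamma)e^{-h(\gamma)}e^{\gamma\cdot\zeta}.
\]
For $\xi\in G$ the segment of integration lies in $G$, and $\gamma\cdot(\xi-\xi_\gamma)\le0$. Hence
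\[
\|I_\gamma\omega\|_{T,l}\le C(1+|\gamma|)^{-n-1}\|\omega\|_{T,2l+n+1},
\]
with $C$ independent of $\gamma$. So $\beta=\sum_\gamma\nu I_\gamma$ has the required properties.
\end{proof}

We return to the theorem. By \eqref{normal}, the sheaf of holomorphic germs annihilated by $A_1=A$ is coherent. The compact set $T$ has a basis of Stein neighborhoods. Repeated use of Cartan's Theorem A therefore gives, near $T$, a sequence of holomorphic families
\[
\cH_{n+3}\xrightarrow{A_{n+3}}\cdots\xrightarrow{A_3}\cH_2\xrightarrow{A_2}\cH_1\xrightarrow{A_1}\cH_0
\]
that is exact on holomorphic germs, with $\dim\cH_j<\infty$ for $j\ge2$. In the frames \eqref{normal}, it is the direct sum of an identity map and an exact sequence of finite matrices. The latter stays exact on formal series in $\zeta,\bar\zeta$ at each point, because these form a flat module over the ring of holomorphic germs.

Let $D^{j,q}$ be the space of functionals of finite order on $T$ acting on $\cH_j$-valued $(0,q)$-forms. Omitting the index of $A$, we have commuting operations
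\[
\nu\mapsto\nu A,\quad D^{j,q}\to D^{j+1,q};\qquad
\nu\mapsto\nu\db,\quad D^{j,q+1}\to D^{j,q}.
\]
Take a fixed partition of unity and apply Lemma \ref{local}(2) to the intersections of $T$ with small closed balls. For $1\le j\le n+2$ we get
\begin{equation}\label{rows}
\nu\in D^{j,q},\ \nu A=0\quad\Longrightarrow\quad
\nu=\tau A\text{ for some }\tau\in D^{j-1,q}.
\end{equation}

We claim that \emph{every closed $\nu\in D^{q+1,q}$ with $\nu A=0$ equals $\tau\db A$ for some $\tau\in D^{q,q+1}$}. For $q=n+1$ there are no nonzero forms, so we may argue by descending induction. By Lemma \ref{dbar}, $\nu=\beta\db$. The functional $\beta A\in D^{q+2,q+1}$ is closed and satisfies $(\beta A)A=0$. By induction, $\beta A=\tau'\db A$. Now \eqref{rows} gives $\beta-\tau'\db=\tau A$, whence $\nu=\tau A\db$. This proves the claim. Each of the finitely many steps increases the order at most linearly, so $\tau$ has order $O(l)$ if $\nu$ has order $l$.

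Let $u$ satisfy \eqref{growth}. For smooth $g:X\to\cH_0$ put
\[
\langle\mu_0,g\rangle=\sum_\gamma e^{-h(\gamma)}\int_Ku(x+\gamma)\,g_\gamma(\xi_\gamma)(x)\,dx.
\]
This functional has order $N+n+1$ on $T$, and $\langle\mu_0,\widehat\phi\rangle=\int u\phi$ for $\phi\in\Theta^0$. Cutting off at infinity shows that $\int uP^*\phi=0$ for $\phi\in\Theta^2$. By Lemma \ref{floquet}, $\mu_0A$ is therefore closed. The claim with $q=0$ gives $\mu_0A=\tau\db A$. Thus $\mu=\mu_0-\tau\db$ has order $O(N+1)$ on $T$, and
\[
\mu A=0,\qquad\langle\mu,\widehat\phi\rangle=\int u\phi.
\]

Split $\mu$ by the partition of unity. By \eqref{normal}, each piece has the form $(0,\mu')E_0$ with $\mu'M=0$. By Lemma \ref{local}(1), it is an integral of functionals $(0,v)E_0$ with $v\in\cN_m(M,Y)$, where $Y\subset T$ and $m=O(N+1)$. If $v$ is supported at $a$, the value of this functional on the holomorphic function $\widehat\phi$ is
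\[
\sum_{|\alpha|\le m}\int_Kq_\alpha\,\partial_\zeta^\alpha\widehat\phi(a)\,dx=\int_{\R^n}\check v\phi\,dx,
\]
where $q_\alpha\in L^2(K)$ depend continuously on $v$, and
\[
\check v(x+\gamma)=e^{a\cdot\gamma}\sum_{|\alpha|\le m}\gamma^\alpha q_\alpha(x),\qquad x\in K.
\]
Since $(0,v)E_0A=0$, the function $\check v$ is a Floquet solution of order at most $m$ with exponent $a$. By \eqref{interior}, $v\mapsto\check v$ is a continuous map into a fixed multiple of $\cF_m(G)$. Pushing the measures forward, rescaling and adding them gives \eqref{rep}.
\end{proof}

\begin{remark}\label{remarks}
Theorem \ref{main} contains Lemma \ref{positive}(2). In that case $F\cap T=\Xi$. By the dimension count in \cite[Corollary 11]{KP}, the derivatives of $u_\xi$ along $\Xi$ of order at most $m$ form a basis of the Floquet solutions of order at most $m$ with exponent $\xi$. So $\sigma$ defines a distribution on $\Xi$.

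For the Laplacian and $G=\{0\}$, a harmonic polynomial of degree $N$ requires $m\ge N$. Hence the linear growth of $m$ cannot be improved in general, and Bloch solutions alone do not suffice.
\end{remark}

Convexity alone is not enough for the theorem.

\begin{proposition}\label{counter}
For $P=1-\partial_1^2-\partial_2^2$ there are a compact convex set $G\subset\R^2$ and a solution satisfying \eqref{growth} with $N=1$ that is not an integral over $\cF_m(G)$ for any $m$.
\end{proposition}

\begin{proof}
We adapt a classical example of L.~Schwartz (see \cite[\S2.3]{H}). Let $\eta_j=(\cos2^{-j},\sin2^{-j})$ for $j\ge1$, let $\eta_\infty=(1,0)$, and let $G$ be the convex hull of these points. The solution
\[
u(x)=\sum_{j<\infty}\bigl(e^{\eta_j\cdot x}-e^{\eta_\infty\cdot x}\bigr)
\]
satisfies $|u|\le|x|e^h$. Every point of $F$ has a representative with $|\xi|^2=1+|\theta|^2$, so $F\cap T=\{\eta_j:j\le\infty\}$. A representation \eqref{rep} would thus give $u(\gamma)=\sum_{j\le\infty}q_j(\gamma)e^{\eta_j\cdot\gamma}$, where the $q_j$ are polynomials of degree at most $m$ with summable norms. The functions $\xi\mapsto e^{\gamma\cdot\xi}$ span a dense subspace of $C^\infty(\R^2)$, so
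\[
\sum_{j\le\infty}q_j(\partial)f(\eta_j)=\sum_{j<\infty}\bigl(f(\eta_j)-f(\eta_\infty)\bigr)
\]
for all smooth $f$. This forces $q_j=1$ for every finite $j$, contradicting summability.
\end{proof}

\section{Representation of solutions by Bloch waves}\label{secreal}

Inside the spectrum of a self-adjoint operator, the representation can usually be given the same form as in Lemma \ref{positive}(2).

\begin{theorem}\label{real}
Let $P$ be symmetric in $L^2(\R^n)$. There is a set $\mathcal T\subset\R$, finite in each bounded interval, with the following property. For each $\lambda\in\R\setminus\mathcal T$ there are a compact real analytic manifold $S$ of dimension $n-1$, possibly empty, and analytic maps $k:S\to\R^n$ and $p:S\to H^2(\T^n)$ such that:
\begin{enumerate}
\item the functions $\psi_y=e^{ik(y)\cdot x}p_y(x)$ satisfy $P\psi_y=\lambda\psi_y$;
\item the polynomially bounded solutions of $Pu=\lambda u$ are exactly the functions $u=\langle\mu(y),\psi_y\rangle$ with $\mu\in\mathcal D'(S)$.
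\end{enumerate}
\end{theorem}

By Remark \ref{remarks}, the exceptional set cannot be omitted. We define it by a stratification, as G\'erard and Nier \cite{GN} do for their thresholds.

\begin{proof}
For real $k$, the operator $P(k)=e^{-ik\cdot x}Pe^{ik\cdot x}$ on $\T^n$ is self-adjoint with compact resolvent. Let $\lambda$ be an eigenvalue of $P(k_0)$ of multiplicity $r$. Near $k_0$, choose an analytic orthonormal basis $e_1(k),\dots,e_r(k)$ of the corresponding spectral subspace. The row $\Psi(k)=e^{ik\cdot x}(e_1,\dots,e_r)$ satisfies $P\Psi=\Psi M$, where $M(k)$ is analytic and Hermitian, and $M(k_0)=\lambda I$.

For each $r$, the pairs $(k,\lambda)\in[-\pi,\pi]^n\times[-R,R]$ of multiplicity $r$ form a semianalytic set, and only finitely many $r$ occur. Stratify these sets. The critical values of $\lambda$ on the strata form a bounded subanalytic set of measure zero, which is finite. At any other value, a curve $(k(\tau),\lambda+\tau)$ passes through $(k_0,\lambda)$ within its stratum, and $M(k(\tau))=(\lambda+\tau)I$. Thus, outside a locally finite set $\mathcal T$ of energies, some directional derivative of $M$ at each such $k_0$ equals $I$.

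Fix $\lambda\notin\mathcal T$ and replace $P$ by $P-\lambda$. Near $k_0$ we can then choose linear coordinates $(z,t)\in\R^{n-1}\times\R$, centered at $k_0$, such that $M(0)=0$ and $\partial_tM(0)=I$.

Let $u$ be a polynomially bounded solution. By \eqref{interior},
\[
\widetilde u(k)=\sum_\gamma u(x+\gamma)e^{-ik\cdot(x+\gamma)}
\]
is an $H^2(\T^n)$-valued distribution in $k$, and $P(k)\widetilde u=0$. Moreover, $u$ is the mean value of $e^{ik\cdot x}\widetilde u$ over $\R^n/2\pi\Z^n$. The operator $P(k)$ is invertible on the complement of the spectral subspace. So a fixed, sufficiently fine partition of unity writes $u$ as a finite sum of terms
\begin{equation}\label{piece}
\int\Psi(z,t)\,w(z,t)\,dz\,dt,\qquad Mw=0.
\end{equation}
Here $w$ is a column of distributions supported in a small box $|z|<\varepsilon'$, $|t|<\varepsilon$. It suffices to represent one such term.

We first eliminate $t$. The matrix $M(0,t)$ is $t$ times an invertible matrix. By the Weierstrass preparation theorem for modules, the analytic rows modulo the rows of $M$ are generated over $\C\{z\}$ by the constant rows. In particular, $tI=W(z,t)M+B(z)$ with analytic $W,B$, and $B(0)=0$. Expand $\Psi=\sum\Psi_j(z)t^j$ and put $\Omega(z)=\sum\Psi_j(z)B(z)^j$. Since $t^jI-B^j$ has the right factor $tI-B=WM$, in a small box we have
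\begin{equation}\label{prepared}
\Psi(z,t)=\Omega(z)+\Psi'(z,t)M(z,t)
\end{equation}
with analytic $\Psi'$. Therefore \eqref{piece} equals $\int\Omega(z)\nu(z)\,dz$, where $\nu=\int w\,dt$.

Next we find a basis of null vectors. Given $\delta \in (0,1)$, choose the box so that $\|\partial_tM-I\|\le\delta$ on its closure and $\pm M(z,\pm\varepsilon)>0$. Each of the $r$ ordered eigenvalues of $M(z,t)$ is strictly increasing in $t$ and vanishes at one point $t_j$. Choose unit vectors $v_j\in\ker M(z,t_j)$, orthogonal whenever the $t_j$ coincide. If $t_i\ne t_j$, the identity
\[
v_i^*\,\frac{M(z,t_i)-M(z,t_j)}{t_i-t_j}\,v_j=0
\]
gives $|v_i^*v_j|\le\delta$. For small $\delta$ we get $|\det(v_1,\dots,v_r)|\ge1/2$.

Consequently, the compact semianalytic set of tuples $(z,(t_j),(v_j))$ with
\[
|z|\le\varepsilon',\quad|t_j|\le\varepsilon,\quad M(z,t_j)v_j=0,\quad|v_j|=1,\quad|\det(v_j)|\ge\tfrac12
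\]
projects onto the ball $|z|\le\varepsilon'$. Apply Lemma \ref{suban}(1) to the closure of the graph of a subanalytic section of this projection. We obtain a compact $(n-1)$-dimensional manifold $S_0$ and analytic functions $z(y),t_j(y),v_j(y)$ on it, with $z(S_0)$ equal to the ball.

The functional $f\circ z\mapsto\langle\nu,f\rangle$ is well defined. It is continuous by Lemma \ref{suban}(3) and the open mapping theorem, so it extends to a column of distributions on $S_0$. Since the $v_j(y)$ form an analytic basis, this column equals $\sum v_j\mu_j$ with $\mu_j\in\mathcal D'(S_0)$. By \eqref{prepared}, the term \eqref{piece} equals
\[
\sum_j\bigl\langle\mu_j,\Omega(z(y))v_j(y)\bigr\rangle
=\sum_j\bigl\langle\mu_j,\Psi(z(y),t_j(y))v_j(y)\bigr\rangle.
\]
The functions on the right are Bloch solutions with real quasimomenta, and they do not depend on $u$. We take for $S$ the disjoint union, over all boxes, of $r$ copies of $S_0$.

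Conversely, $\partial_y^\alpha\psi_y$ is a solution bounded by $C(1+|x|)^{|\alpha|}$, uniformly in $y$. Hence every $\langle\mu,\psi_y\rangle$ is a polynomially bounded solution.
\end{proof}

\section{Representation of solutions by distributions of a given order}\label{secsharp}

We now return to the setting of \cite{K2}, with $\Xi$, $G$ and $u_\xi$ as in Lemma \ref{positive}. For $r\ge1$ put
\[
\mathcal M_p(u,r)=r^{(n-1)/2}\,\bigl\|e^{-rh(\omega)}u(r\omega)\bigr\|_{L^p(S^{n-1})}.
\]
We refer to \cite{T} for the Besov spaces $B^{s}_{p,q}$.

\begin{theorem}\label{sharp}
Suppose that the coefficients are real and $\Lambda_0>0$. Let $1\le p,q\le\infty$. The map $\mathcal P\mu=\langle\mu,u_\xi\rangle$ is injective on $\mathcal D'(\Xi)$, and the following hold for every solution $u$.
\begin{enumerate}
\item For $s>0$, one has $u=\mathcal P\mu$ with $\mu\in B^{-s}_{p,q}(\Xi)$ if and only if
\[
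\bigl\|r^{-s/2}\mathcal M_p(u,r)\bigr\|_{L^q((1,\infty),\,dr/r)}<\infty.
\]
This quantity is equivalent to the norm of $\mu$.
\item The function $\mathcal M_p(u,\cdot)$ is bounded if and only if $u=\mathcal P\mu$, where $\mu\in L^p(\Xi)$ for $p>1$, and $\mu$ is a finite measure for $p=1$.
\item If $\mathcal M_1(u,r)\to0$ as $r\to\infty$, then $u=0$.
\end{enumerate}
\end{theorem}

Thus \eqref{growth} corresponds to $B^{-2N-n+1}_{\infty,\infty}(\Xi)$, to $L^\infty(\Xi)$, or to $\{0\}$, according as the real number $N$ is greater than, equal to, or less than $-(n-1)/2$. Also, for $s>0$, the space $H^{-s}(\Xi)$ corresponds to the condition
\[
\int_{\R^n}|u|^2e^{-2h}(1+|x|)^{-1-s}\,dx<\infty.
\]

\begin{proof}
If $\mathcal P\mu=0$, evaluation at lattice points shows that $p_\xi(0)\mu$ annihilates all functions $e^{\gamma\cdot\xi}$. Their span is dense in $C^\infty(\Xi)$, so $\mu=0$. By \eqref{interior}, each growth condition in the theorem implies \eqref{growth} for some $N$. By Lemma \ref{positive}, we may therefore assume that $u=\mathcal P\mu$ with $\mu\in\mathcal D'(\Xi)$.

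Put $d=n-1$, and let $\mathbf n(\eta)$ be the outer unit normal at $\eta\in\Xi$. Since the curvatures are positive, $\mathbf n$ is a diffeomorphism onto the sphere, and
\[
\Phi(\eta,\xi):=\mathbf n(\eta)\cdot(\eta-\xi)\asymp|\xi-\eta|^2.
\]
For $0<t\le1$ and $x=t^{-2}\mathbf n(\eta)$, define
\[
k_t(\eta,\xi)=t^{-d}e^{-\Phi(\eta,\xi)/t^2}\frac{p_\xi(x)}{p_\eta(x)},
\qquad\cK_t\mu(\eta)=\langle\mu,k_t(\eta,\cdot)\rangle.
\]
Then $\cK_t\mu(\eta)=t^{-d}e^{-h(x)}u(x)/p_\eta(x)$, so $\|\cK_t\mu\|_p\asymp\mathcal M_p(u,t^{-2})$. Write
\[
[f_t]_s=\bigl\|\,t^s\|f_t\|_p\,\bigr\|_{L^q((0,1),\,dt/t)}.
\]
Part (1) says that $[\cK_t\mu]_s\asymp\|\mu\|_{B^{-s}_{p,q}}$.

Call a family of kernels $e_t(\eta,\xi)$ \emph{admissible} if, for all $j$ and $L$,
\[
|\nabla_\xi^je_t(\eta,\xi)|\le C_{j,L}\,t^{-d-j}(1+|\xi-\eta|/t)^{-L}.
\]
No smoothness in $\eta$ is required. The family $k_t$ is admissible, because the $\xi$-derivatives of $p_\xi(x)$ are bounded uniformly in $x$.

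Let $E_t$ be operators with admissible kernels. By Schur's test they are uniformly bounded on $L^p$, and from measures to $L^1$. They also have norm at most $Ct^{-j}$ from $W^{-j,p}$ to $L^p$, where $W^{-j,p}$ consists of sums of derivatives of order at most $j$ of $L^p$ functions. So $\|E_t\mu\|_p$ is at most $Ct^{-j}$ times the $K$-functional of $\mu$ at $t^j$ for the couple $(W^{-j,p},L^p)$. Since $B^{-s}_{p,q}=(W^{-j,p},L^p)_{1-s/j,q}$ for $j>s>0$, we obtain
\begin{equation}\label{upper}
[E_t\mu]_s\le C\|\mu\|_{B^{-s}_{p,q}}.
\end{equation}
This proves the growth estimates in (1) and (2).

For the converse we construct an approximate inverse of $\cK_t$. Identify a small chart $U\subset\Xi$ with a ball in $\R^d$. There
\[
\Phi(\eta,\xi)=Q(\eta,\xi)(\xi-\eta)\cdot(\xi-\eta),
\]
where the matrix $Q$ is smooth and uniformly positive definite. For a function $f$ on $\R^d$ write $f^t=t^{-d}f(\cdot/t)$, and put $g_y(z)=e^{-Q(y,y)z\cdot z}$. For $y,\eta,\xi\in U$,
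\begin{equation}\label{freeze}
\bigl|\partial_\xi^\alpha\bigl(k_t(\eta,\xi)-g_y^t(\eta-\xi)\bigr)\bigr|
\le C_\alpha(t+|y-\eta|)\,t^{-d-|\alpha|}e^{-c|\xi-\eta|^2/t^2}.
\end{equation}
Indeed, set $\xi=\eta+tz$. Both $Q(\eta,\xi)-Q(y,y)$ and $p_\xi(x)/p_\eta(x)-1$ are bounded by $C(t|z|+|y-\eta|)$, and their $z$-derivatives of positive order are bounded by $C_\alpha t$.

Fix a Schwartz function $\varphi$ whose Fourier transform has compact support and equals $1$ near $0$. The Fourier transform of $g_y$ does not vanish, so $\varphi=b_y*g_y$ for a bounded family of Schwartz functions $b_y$. Take $\chi,\chi_1\in C_c^\infty(U)$ with $\chi_1=1$ near the support of $\chi$. The operators
\[
B_tf(y)=\chi(y)\int b_y^t(y-\eta)\chi_1(\eta)f(\eta)\,d\eta
\]
are uniformly bounded on $L^p$, and the kernel of $B_t\cK_t$ is admissible.

We modify this kernel four times, each time by $t$ times an admissible kernel. First multiply it by $\chi_1(\xi)$; the change is supported away from the diagonal. Next replace $k_t$ by $g_y^t$, using \eqref{freeze}. Then drop $\chi_1(\eta)$, using $|1-\chi_1(\eta)|\le C|y-\eta|$ on the support of $\chi(y)$. The result is $\chi(y)\chi_1(\xi)\varphi^t(y-\xi)$. Finally, replace $\chi(y)\chi_1(\xi)$ by $\chi_1(y)\chi(\xi)$, which agrees with it on the diagonal. Thus
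\[
\chi_1\cdot\bigl(\varphi^t*(\chi\mu)\bigr)=B_t\cK_t\mu+tE_t\mu
\]
with admissible $E_t$. The supports of $1-\chi_1$ and $\chi$ are separated, so for any $s>0$
\begin{equation}\label{inverse}
\|\varphi^t*(\chi\mu)\|_{L^p(\R^d)}\le
C\bigl(\|\cK_t\mu\|_p+t\|E_t\mu\|_p+t\|\mu\|_{B^{-s-1}_{p,q}}\bigr).
\end{equation}

A Littlewood--Paley piece of frequency $2^j$ is unchanged by convolution with $\varphi^t$ for $t\le c2^{-j}$. Hence $\|\chi\mu\|_{B^{-s}_{p,q}}\le C[\varphi^t*(\chi\mu)]_s$. Apply \eqref{inverse}, use \eqref{upper} with $s+1$ in place of $s$, and sum over a partition of unity. This gives
\begin{equation}\label{bootstrap}
\|\mu\|_{B^{-s}_{p,q}}\le C[\cK_t\mu]_s+C\|\mu\|_{B^{-s-1}_{p,q}}.
\end{equation}
Every distribution on $\Xi$ lies in $B^{-s-j}_{p,q}$ for some integer $j\ge0$, and $[\cK_t\mu]_s$ decreases as $s$ increases. If $[\cK_t\mu]_s<\infty$, then $j$ applications of \eqref{bootstrap} give $\mu\in B^{-s}_{p,q}$. The embedding $B^{-s}_{p,q}\subset B^{-s-1}_{p,q}$ is compact and $\mathcal P$ is injective, so the last term of \eqref{bootstrap} can be removed. This proves (1).

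If $\|\cK_t\mu\|_p$ is bounded, then $\mu\in B^{-1}_{p,\infty}$ by (1), and $t\|E_t\mu\|_p$ is bounded by \eqref{upper}. By \eqref{inverse}, the functions $\varphi^t*(\chi\mu)$ are bounded in $L^p$. They converge to $\chi\mu$ as distributions, so weak-$*$ compactness proves (2).

Finally, if $\|\cK_t\mu\|_1\to0$, then $\mu$ is a measure by (2). The right side of \eqref{inverse} with $p=1$ then tends to zero, and so $\mu=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A1} S.~Agmon, \emph{On positive solutions of elliptic equations with periodic coefficients in $\R^n$, spectral results and extensions to elliptic operators on Riemannian manifolds}, in: Differential Equations, North-Holland Math. Stud. 92, 1984, 7--17.
\bibitem{A2} S.~Agmon, \emph{A representation theorem for solutions of the Helmholtz equation and resolvent estimates for the Laplacian}, in: Analysis, et cetera, Academic Press, 1990, 39--76.
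\bibitem{A3} S.~Agmon, \emph{Representation theorems for solutions of the Helmholtz equation on $\R^n$}, Amer. Math. Soc. Transl. Ser. 2, 189 (1999), 27--43.
\bibitem{BM1} E.~Bierstone and P.~Milman, \emph{Composite differentiable functions}, Ann. of Math. 116 (1982), 541--558.
\bibitem{BM2} E.~Bierstone and P.~Milman, \emph{Relations among analytic functions I, II}, Ann. Inst. Fourier 37 (1987), nos. 1 and 2.
\bibitem{BM3} E.~Bierstone and P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.
\bibitem{E} L.~Ehrenpreis, \emph{Fourier Analysis in Several Complex Variables}, Wiley, 1970.
\bibitem{GN} C.~G\'erard and F.~Nier, \emph{The Mourre theory for analytically fibered operators}, J. Funct. Anal. 152 (1998), 202--219.
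\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{K1} P.~Kuchment, \emph{Floquet Theory for Partial Differential Equations}, Birkh\"auser, 1993.
\bibitem{K2} P.~Kuchment, \emph{Integral representations of solutions of periodic elliptic equations}, arXiv:math/0604139.
\bibitem{KP} P.~Kuchment and Y.~Pinchover, \emph{Integral representations and Liouville theorems for solutions of periodic elliptic equations}, J. Funct. Anal. 181 (2001), 402--446; arXiv:math/0007051.
\bibitem{LP} V.~Lin and Y.~Pinchover, \emph{Manifolds with group actions and elliptic operators}, Mem. Amer. Math. Soc. 112 (1994), no.~540.
\bibitem{M} B.~Malgrange, \emph{Ideals of Differentiable Functions}, Oxford University Press, 1966.
\bibitem{P1} V.~Palamodov, \emph{Linear Differential Operators with Constant Coefficients}, Springer, 1970.
\bibitem{P2} V.~Palamodov, \emph{Harmonic synthesis of solutions of elliptic equation with periodic coefficients}, Ann. Inst. Fourier 43 (1993), 751--768.
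\bibitem{T} H.~Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.
\end{thebibliography}
\end{document}
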